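\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ot}{\otimes}
\newcommand{\ok}{{\otimes k}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\iprod}[1]{\langle#1\rangle}
\newcommand{\Gsym}{G_{\mathrm{sym}}}
\newcommand{\one}{\mathbf{1}}

\title{\bfseries Parallel Repetition by an Exchange Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of the parallel repetition bound of
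Dinur and Steurer, in a slightly stronger form: if a projection game $G$
has value at most $\rho$, then
\[
  \val(G^\ok)\le\bigl(2\sqrt\rho-\rho\bigr)^{k/2}
  \le\left(\frac{2\sqrt\rho}{1+\rho}\right)^{k/2}.
\]
We fix an optimal strategy for one copy of $G$ and weight each edge
according to whether that strategy wins on it. Since no partial change of
the strategy can improve it, these weights satisfy a norm inequality, and
this inequality tensorizes. The proof needs no correlated sampling, no
vector relaxation, and no information theory.

With one parameter chosen differently, the same proof gives
$\val(G^\ok)\le(4\rho)^{k/2}$, where the exponent is optimal. The exchange
argument also gives a short proof of Dinur and Steurer's product theorem
for the collision value, with the same constants.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{two-player game} $G$ consists of finite question sets $U$ and $V$,
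a finite alphabet $\Sigma$, and a probability distribution on \emph{edges}
$e=(u,v,\pi)$, where $u\in U$, $v\in V$ and
$\pi\subseteq\Sigma\times\Sigma$. An edge is drawn at random. Alice sees
only $u$ and answers $\alpha$, Bob sees only $v$ and answers $\beta$, and
they win if $(\alpha,\beta)\in\pi$. Their best winning probability is the
\emph{value}
\[
  \val(G)=\max_{g\colon U\to\Sigma,\ f\colon V\to\Sigma}\
  \Pr_{(u,v,\pi)}\bigl[(g(u),f(v))\in\pi\bigr].
\]
We call $G$ a \emph{projection game} if in every constraint $\pi$, each
$\beta$ is paired with at most one $\alpha$. In the \emph{parallel
repetition} $G^\ok$, $k$ edges are drawn independently, each player sees
all $k$ of his or her questions before answering, and the players must win
on every edge.

The value of $G^\ok$ can be much larger than $\val(G)^k$. Raz~\cite{Raz98}
showed that it still decays exponentially in $k$ when $\val(G)<1$.
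Holenstein~\cite{Hol09} simplified the proof, and Rao~\cite{Rao11} obtained
a rate for projection games that does not depend on the alphabet. Dinur and
Steurer~\cite{DS14} replaced the information theory in these proofs by
linear algebra. They showed that a projection game with $\val(G)\le\rho$
satisfies
\begin{equation}\label{eq:DS}
  \val(G^\ok)\le\left(\frac{2\sqrt\rho}{1+\rho}\right)^{k/2},
\end{equation}
a bound that remains useful when $\rho$ is close to $0$. Their proof is
short for games on expanders. For other games most of the work goes into a
rounding algorithm for a vector relaxation of the value. We show that both
the relaxation and the algorithm can be dispensed with.

\subsection{Our Contribution}

We give a direct proof of the following form of \eqref{eq:DS}.

\begin{theorem}[Parallel Repetition Bound]\label{thm:main}
Let $G$ be a projection game with $\val(G)\le\rho$, where $0<\rho\le1$.
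For every $k\ge1$,
\[
  \val(G^\ok)\le\bigl(2\sqrt\rho-\rho\bigr)^{k/2}.
\]
\end{theorem}

This implies \eqref{eq:DS}, because
\[
  2\sqrt\rho-\rho=1-(1-\sqrt\rho)^2
  \le1-\frac{(1-\sqrt\rho)^2}{1+\rho}=\frac{2\sqrt\rho}{1+\rho}.
\]
Since $1-\sqrt{1-\varepsilon}\ge\varepsilon/2$, it also implies Rao's
theorem.

\begin{corollary}[High-value games \cite{Rao11}]
If $G$ is a projection game with $\val(G)\le1-\varepsilon$, then
$\val(G^\ok)\le(1-\varepsilon^2/4)^{k/2}$.
\end{corollary}

\paragraph{Games of small value.}
For small $\rho$, the bound \eqref{eq:DS} is about $(4\rho)^{k/4}$. Our
proof has one free parameter, and a second choice of it doubles this
exponent.

\begin{theorem}[Small-value games]\label{thm:small}
Under the hypotheses of Theorem~\ref{thm:main},
$\val(G^\ok)\le(4\rho)^{k/2}$.
\end{theorem}

The exponent $k/2$ cannot be improved; see Appendix~\ref{app:feige}.

\paragraph{The collision value.}
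Dinur and Steurer deduce \eqref{eq:DS} from a product theorem for a
quantity $\norm G$ that they call the collision value (defined in
Section~\ref{sec:collision}). Our proof of Theorem~\ref{thm:main} does not
pass through that theorem. Because it is their main technical result, we
give it a short proof as well.

\begin{theorem}[Product theorem \cite{DS14}]\label{thm:product}
Let $\varphi(x)=2\sqrt x/(1+x)$. For all projection games $G$ and $H$,
\[
  \norm{G\ot H}^2\le\varphi\bigl(\norm G^2\bigr)\cdot\norm H^2 .
\]
\end{theorem}

\subsection{High Level Proof Overview}

Following \cite{DS14}, we view $G$ as a linear operator that takes
functions $h(v,\beta)$ on Bob's side to functions on Alice's side. An
inequality of the form
\begin{equation}\label{eq:unweighted}
  \norm{Gh}^2\le c\cdot\E_v\Bigl(\sum_\beta h(v,\beta)\Bigr)^2
  \qquad\text{for all }h\ge0
\end{equation}
can be applied to $G^\ok$ one coordinate at a time, and gives
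$\val(G^\ok)\le c^{k/2}$. This is how Dinur and Steurer treat expanding
games. In general \eqref{eq:unweighted} fails for every $c<1$: the game may
have a tiny satisfiable component, and $h$ may be concentrated there. They
therefore move to vector-valued functions $h$, normalized separately at
each vertex, and show how to round such a function to a strategy. The
rounding makes each coordinate deterministic, turns it into partial
assignments by a Cheeger-type inequality, and glues the partial assignments
together by correlated sampling.

We keep $h$ scalar and put weights on the vertices instead. The satisfiable
component should be expensive, and an optimal strategy tells us where it
is. So we give a large weight to the edges on which a fixed optimal
strategy wins and a small weight to all other edges. The weights can be
chosen to have average less than $1$, because the large weight occurs with
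probability only $\val(G)$.

To prove the weighted inequality we use optimality. Suppose the players
switch to some other strategy on a set $S$ of questions. They cannot gain,
so what the new strategy wins inside $S$ is at most what the optimal one
wins on the edges touching $S$. We integrate this statement over the level
sets of a function, as in the proof of Cheeger's inequality, and finish
with the inequality of arithmetic and geometric means. Each partial
assignment is compared with the same optimal strategy, so partial
assignments never have to be combined with one another.

\subsection{Related work}

The closest work is \cite{DS14}. From it we take the operator notation, the
collision value, the symmetrized game, and the factorization of $G\ot H$ in
Claim~\ref{claim:slices}. Lemma~\ref{lem:norm} is a weighted version of a
bound on their parameter $\lambda_+$. Thresholding the square of a function
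goes back to Cheeger~\cite{Che70} and is also a step of their rounding.
That rounding builds on the work of Barak et al.~\cite{BHHRRS08} on unique
games and on Holenstein's use of correlated sampling~\cite{Hol09}. What is
new here, to our knowledge, is the use of an optimal strategy to produce
explicit weights that make the rounding unnecessary.

Exchange arguments are standard in the analysis of local search. Ours is
close in spirit to the analysis of expansion moves for metric labeling by
Boykov, Veksler and Zabih~\cite{BVZ01}. For uniform metrics their argument
gives the same factor as the rounding of Kleinberg and Tardos~\cite{KT02},
which is a form of correlated sampling. Kumar~\cite{Kum14} develops this
correspondence between rounding schemes and local moves. Lang, Sontag and
Vijayaraghavan~\cite{LSV21} reweight the edges according to whether a local
optimum satisfies them, much as we do.

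Other short arguments cover restricted cases. Tamaki~\cite{Tam15} gives an
exposition of a special case of the proof in \cite{DS14}.
Moshkovitz~\cite{Mos14} analyzes games that have first been modified by
fortification. Ambainis~\cite{Amb26} determines the exact rate for the CHSH
game using a scalar relaxation with uniform weights. In another direction,
Braverman and Garg~\cite{BG15} use information theory to treat small-value
games without the projection property.

\subsection{Organization}

Section~\ref{sec:technique} fixes notation, and Section~\ref{sec:basic}
proves Theorems~\ref{thm:main} and~\ref{thm:small}. These two sections are
self-contained. Section~\ref{sec:product} proves Theorem~\ref{thm:product},
and Appendix~\ref{app:feige} contains the lower bound.

\section{Technique}\label{sec:technique}

\subsection{Games and linear operators}

Expectations over $u$, $v$ and $e$ refer to the edge distribution of the
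game. We discard questions of probability zero. An \emph{assignment} for
Bob is a function $f\colon V\times\Sigma\to\R_{\ge0}$ with
$\sum_\beta f(v,\beta)=1$ for every $v$, which we read as a randomized
strategy. Assignments $g$ for Alice are defined in the same way. A
randomized strategy is an average of deterministic ones, so no pair of
assignments wins with probability more than $\val(G)$.

For functions $h$ on $V\times\Sigma$ and $g,g'$ on $U\times\Sigma$, put
\[
  Gh(u,\alpha)=\E_{(v,\pi)\mid u}\ \sum_{\beta:(\alpha,\beta)\in\pi}h(v,\beta),
  \qquad
  \iprod{g,g'}=\E_u\sum_\alpha g(u,\alpha)g'(u,\alpha).
\]
Thus $\iprod{g,Gh}=\E_e\sum_{(\alpha,\beta)\in\pi}g(u,\alpha)h(v,\beta)$.
For a pair of assignments this is their winning probability.

\subsection{The weighted collision value}\label{sec:collision}

Given positive weights $w(u)$ on Alice's questions, define
\[
  \norm g_w^2=\E_u\frac1{w(u)}\sum_\alpha g(u,\alpha)^2,
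  \qquad
  \norm G_w=\max_f\norm{Gf}_w ,
\]
where $f$ ranges over assignments for Bob. When $w\equiv1$ we omit the
subscript, and $\norm G$ is the \emph{collision value} of \cite{DS14}. For
assignments $g$ and $f$, Cauchy--Schwarz and the bound
$\sum_\alpha g(u,\alpha)^2\le1$ give
$\iprod{g,Gf}^2\le\E_u w(u)\cdot\norm{Gf}_w^2$. Hence
\begin{equation}\label{eq:val}
  \val(G)^2\le\E_u w(u)\cdot\norm G_w^2 .
\end{equation}

\subsection{Playing games in parallel}

Let $H$ be a second game, with questions $u',v'$ and answers
$\alpha',\beta'$. In $G\ot H$ the two games are played at once on
independent edges, and both must be won. An assignment for $G\ot H$ can be
cut into nonnegative functions for $G$, one for each pair $(u',\alpha')$.

\begin{claim}\label{claim:slices}
Let $f$ be an assignment for Bob in $G\ot H$. There are functions
$h_{u',\alpha'}\colon V\times\Sigma\to\R_{\ge0}$ and, for each $v\in V$, an
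assignment $f_v$ for Bob in $H$, such that
\[
  (G\ot H)f(uu',\alpha\alpha')=Gh_{u',\alpha'}(u,\alpha)
  \qquad\text{and}\qquad
  \sum_\beta h_{u',\alpha'}(v,\beta)=Hf_v(u',\alpha').
\]
\end{claim}

\begin{proof}
Both identities hold by definition if we set
\[
  h_{u',\alpha'}(v,\beta)=\E_{(v',\pi')\mid u'}\
  \sum_{\beta':(\alpha',\beta')\in\pi'}f(vv',\beta\beta'),
  \qquad
  f_v(v',\beta')=\sum_\beta f(vv',\beta\beta').\qedhere
\]
\end{proof}

\section{The Basic Approach}\label{sec:basic}

Let $G$ be a projection game with $\val(G)\le\rho$. Fix an optimal pair of
deterministic strategies. Let $s(e)=1$ if this pair wins on the edge $e$
and $s(e)=0$ otherwise, so that $\E s=\val(G)$. For a parameter
$\theta\in(0,1]$, put $\lambda=1/\theta-\theta\ge0$ and
\[
  w(e)=\begin{cases}
    \theta&\text{if }s(e)=0,\\
    \sqrt{1+\lambda^2}&\text{if }s(e)=1.
  \end{cases}
\]
These two values are chosen so that on every edge
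\begin{equation}\label{eq:weights}
  (w+\lambda)(w-\lambda s)=1 .
\end{equation}
Give each vertex the average weight of its edges:
$w(u)=\E[w(e)\mid u]$ and $w(v)=\E[w(e)\mid v]$. Let $\Lambda=\E_e w(e)$,
which is also the mean of $w(u)$ and the mean of $w(v)$.

\begin{lemma}[Weighted norm bound]\label{lem:norm}
Every function $h\colon V\times\Sigma\to\R_{\ge0}$ satisfies
\[
  \norm{Gh}_w^2\le\E_v\,w(v)\Bigl(\sum_\beta h(v,\beta)\Bigr)^2 .
\]
\end{lemma}

We derive the two repetition bounds from this lemma and then prove it.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:small}]
Give Alice's questions in $G^\ok$ the weights
$w_k(u_1,\dots,u_k)=w(u_1)\cdots w(u_k)$, whose mean is $\Lambda^k$. We
show by induction that $\norm{G^\ok}_{w_k}^2\le\Lambda^k$. For $k=1$ this
is Lemma~\ref{lem:norm} applied to an assignment. For $k>1$, let
$H=G^{\ot(k-1)}$ and let $f$ be an assignment for Bob in $G\ot H$. By
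Claim~\ref{claim:slices} and Lemma~\ref{lem:norm},
\begin{align*}
  \norm{(G\ot H)f}_{w_k}^2
  &=\E_{u'}\frac1{w_{k-1}(u')}\sum_{\alpha'}\norm{Gh_{u',\alpha'}}_w^2\\
  &\le\E_{u'}\frac1{w_{k-1}(u')}\sum_{\alpha'}\E_v\,w(v)\,Hf_v(u',\alpha')^2
  =\E_v\,w(v)\norm{Hf_v}_{w_{k-1}}^2
  \le\Lambda\cdot\Lambda^{k-1}.
\end{align*}
Now \eqref{eq:val} gives $\val(G^\ok)\le\Lambda^k$.

It remains to choose $\theta$. We have $w^2=\theta^2+(\theta^{-2}-1)s$ on
every edge, so $\theta=\rho^{1/4}$ gives
\[
  \Lambda^2\le\E_e w(e)^2\le\sqrt\rho+\bigl(\rho^{-1/2}-1\bigr)\rho
  =2\sqrt\rho-\rho .
\]
This proves Theorem~\ref{thm:main}. We also have $w\le\theta+s/\theta$, so
$\theta=\sqrt\rho$ gives $\Lambda\le2\sqrt\rho$. This proves
Theorem~\ref{thm:small}.
\end{proof}

\subsection{The exchange inequality}

The next lemma holds for every game, with or without the projection
property.

\begin{lemma}[Exchange]\label{lem:exchange}
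Let $s(e)$ indicate whether an optimal pair of deterministic strategies
wins on $e$. Let $z(e)$ be the probability that an arbitrary pair of
assignments wins on $e$. Then for all $a\colon U\to\R_{\ge0}$ and
$b\colon V\to\R_{\ge0}$,
\[
  \E_e\,z(e)\min\{a(u),b(v)\}^2\le\E_e\,s(e)\max\{a(u),b(v)\}^2 .
\]
\end{lemma}

\begin{proof}
Fix $t>0$. Let Alice use her arbitrary assignment when $a(u)^2>t$ and her
optimal strategy otherwise. Let Bob do likewise, according to whether
$b(v)^2>t$. On an edge where both switch they win with probability $z(e)$,
and on an edge where neither switches they win with probability $s(e)$. In
total they cannot win more than the optimum $\E s$, so
\[
  \E\,z\,\one\bigl[\min\{a,b\}^2>t\bigr]
  \le\E s-\E\,s\,\one\bigl[\max\{a,b\}^2\le t\bigr]
  =\E\,s\,\one\bigl[\max\{a,b\}^2>t\bigr].
\]
Integrate over $t\in(0,\infty)$.
\end{proof}

\subsection{Proof of the weighted norm bound}

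\begin{proof}[Proof of Lemma~\ref{lem:norm}]
Let $g(u,\alpha)=Gh(u,\alpha)/w(u)$, and put
\[
  a(u)=\Bigl(\sum_\alpha g(u,\alpha)^2\Bigr)^{1/2},
  \qquad b(v)=\sum_\beta h(v,\beta).
\]
Then $\norm{Gh}_w^2=\iprod{g,Gh}=\E_u w(u)a(u)^2$. Choose assignments
$\hat g$ and $\hat f$ with
\[
  g(u,\alpha)=a(u)\sqrt{\hat g(u,\alpha)},
  \qquad h(v,\beta)=b(v)\hat f(v,\beta).
\]
(They are arbitrary where $a$ or $b$ vanishes.) Let $z(e)$ be the
probability that they win on $e$. Because $\pi$ is a projection,
$\sum_{(\alpha,\beta)\in\pi}\hat f(v,\beta)\le1$. So by Cauchy--Schwarz,
\[
  \sum_{(\alpha,\beta)\in\pi}g(u,\alpha)h(v,\beta)
  =a(u)b(v)\sum_{(\alpha,\beta)\in\pi}\hat f(v,\beta)\sqrt{\hat g(u,\alpha)}
  \le a(u)b(v)\sqrt{z(e)} .
\]
On each edge set $x=\sqrt z\,\min\{a,b\}$ and $y=\max\{a,b\}$. The last
display shows that $\norm{Gh}_w^2\le\E xy$, and Lemma~\ref{lem:exchange}
says that $\E x^2\le\E sy^2$. By \eqref{eq:weights} and the inequality of
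arithmetic and geometric means,
\[
  2xy\le(w+\lambda)x^2+(w-\lambda s)y^2
  \le w\cdot(a^2+b^2)+\lambda\cdot(x^2-sy^2).
\]
The last term has nonpositive expectation. Therefore
\[
  2\norm{Gh}_w^2\le\E_u w(u)a(u)^2+\E_v w(v)b(v)^2
  =\norm{Gh}_w^2+\E_v w(v)b(v)^2 .\qedhere
\]
\end{proof}

\section{The Collision Value --- Proof of Theorem~\ref*{thm:product}}
\label{sec:product}

To obtain exactly the function $\varphi$, we apply the exchange inequality
to a reweighted version of the symmetrized game $\Gsym$ of \cite{DS14}.

Both players of $\Gsym$ have question set $V$. To draw an edge, draw $u$,
and then draw $(v_1,\pi_1)$ and $(v_2,\pi_2)$ independently given $u$. The
constraint $\tau$ consists of the pairs $(\beta_1,\beta_2)$ for which some
$\alpha$ has $(\alpha,\beta_1)\in\pi_1$ and $(\alpha,\beta_2)\in\pi_2$.
This $\alpha$ is unique, so for all functions $h_1,h_2$,
\begin{equation}\label{eq:sym}
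  \iprod{Gh_1,Gh_2}
  =\E_{(v_1,v_2,\tau)}\ \sum_{(\beta_1,\beta_2)\in\tau}
  h_1(v_1,\beta_1)h_2(v_2,\beta_2).
\end{equation}
By Cauchy--Schwarz, $\val(\Gsym)\le\norm G^2$. Also $\norm G\le1$, since
$\sum_\alpha Gf(u,\alpha)\le1$ for every assignment~$f$.

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Apply Claim~\ref{claim:slices} to an assignment $f$ that attains
$\norm{G\ot H}$. If $\norm H=0$, all the functions $h_{u',\alpha'}$ vanish
and we are done. Otherwise, for $\omega=(u',\alpha')$ write
\[
  \frac{\sqrt{\Pr[u']}}{\norm H}\,h_{u',\alpha'}(v,\beta)
  =b_\omega(v)\hat f_\omega(v,\beta),
\]
where $b_\omega\ge0$ and $\hat f_\omega$ is an assignment. The claim gives
$\sum_\omega b_\omega(v)^2=\norm{Hf_v}^2/\norm H^2\le1$ for every $v$.

From now on, expectations are over the edges $(v_1,v_2,\tau)$ of $\Gsym$.
Let $x_\omega\le y_\omega$ be the two numbers $b_\omega(v_1)$ and
$b_\omega(v_2)$ in increasing order. Let $z_\omega$ be the probability of
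winning on the edge when both players use $\hat f_\omega$. By the claim and
\eqref{eq:sym}, the ratio we must bound is
\[
  r:=\frac{\norm{G\ot H}^2}{\norm H^2}=\E\sum_\omega z_\omega x_\omega y_\omega .
\]
Put $Y=2-\sum_\omega x_\omega^2$ and $m=(\E Y^2)^{1/2}$. On every edge,
$Y\ge1$ and $\sum_\omega y_\omega^2\le Y$.

Consider the game obtained from $\Gsym$ by dividing the probability of each
edge by $Y$ and renormalizing. Let $s$ be the winning indicator of an
optimal deterministic pair for this game. Applying
Lemma~\ref{lem:exchange} to this game for each $\omega$ and summing, we get
\[
  \E\frac1Y\sum_\omega z_\omega x_\omega^2
  \le\E\frac sY\sum_\omega y_\omega^2
  \le\E s\le\val(\Gsym)\le\norm G^2 .
\]
Since $z_\omega\le1$, Cauchy--Schwarz gives the two bounds
\begin{align*}
  r^2&\le\Bigl(\E\frac1Y\sum_\omega z_\omega x_\omega^2\Bigr)
        \Bigl(\E\,Y\sum_\omega y_\omega^2\Bigr)\le\norm G^2m^2,\\
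  r^2&\le\E\Bigl[\sum_\omega x_\omega^2\cdot\sum_\omega y_\omega^2\Bigr]
      \le\E\,(2-Y)Y\le2m-m^2 .
\end{align*}
By the second, $r\le2mr/(m^2+r^2)=\varphi(r^2/m^2)$. By the first, and
because $\varphi$ is increasing on $[0,1]$, this is at most
$\varphi(\norm G^2)$.
\end{proof}

\section{Conclusions}

The repetition bound for a projection game is certified by weights that can
be read off from one optimal strategy for a single copy. The proof of
Theorem~\ref{thm:main} uses optimality only in Lemma~\ref{lem:exchange},
and uses the projection property only in the Cauchy--Schwarz step of
Lemma~\ref{lem:norm}.

We have not reproved the separate bound of \cite{DS14} for few repetitions.
It would be interesting to know whether an exchange argument yields it, and
whether such an argument can replace quantum correlated sampling in the
theorem of Dinur, Steurer and Vidick on entangled projection
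games~\cite{DSV15}.

\appendix

\section{Feige's Game with Many Questions}\label{app:feige}

The following game is Feige's example~\cite{Fei91}, with $n\ge2$ questions
per player in place of two. It shows that the exponent in
Theorem~\ref{thm:small} is optimal.

In the game $F_n$, the questions $u$ and $v$ are independent and uniform in
$[n]$, and the alphabet is $\{A,B\}\times[n]$. The players win if both
answer $(A,u)$ or both answer $(B,v)$. Winning answers are equal, so this
is a projection game.

\begin{claim}
Let $\rho=2/n$. Then $\val(F_n)\le\rho$, and
$\val(F_n^\ok)\ge(\rho/2)^{k/2}$ for every even $k$.
\end{claim}

\begin{proof}
Bob's answer is independent of $u$, so it equals $(A,u)$ with probability
at most $1/n$. Likewise Alice's answer equals $(B,v)$ with probability at
most $1/n$. Hence $\val(F_n)\le2/n$.

In two copies of the game, let Alice answer $(A,u_1),(B,u_1)$ and let Bob
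answer $(A,v_2),(B,v_2)$. They win both copies whenever $u_1=v_2$, which
happens with probability $1/n$. Using this strategy on $k/2$ disjoint pairs
of copies wins with probability at least $n^{-k/2}$.
\end{proof}

\end{document}
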